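\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\head}[1]{\par\bigskip\noindent\textbf{#1}}

\begin{document}

\begin{center}
\textbf{Effros, Nikodym, Pettis: a Direct Proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.} We prove Ostaszewski's non-separable Effros
Theorem in one paragraph, directly from the definition of a Nikodym action.
The proof uses no sequences, no closures of orbits and no category argument
in the group, so the group need not be Baire. His Shift-compactness Theorem
has an independent proof of similar length. The analytic case of both
theorems is obtained without Hansell's theorem on analytic images.

\head{Keywords:} Effros Theorem, micro-transitivity, Nikodym action, Baire
property, shift-compactness, normed group.

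\head{Classification Numbers:} 54H15; 54E52; 54H05.

\section{Introduction}

By a theorem of Effros \cite{Eff}, in the form given by Ancel \cite{Anc}, a
continuous transitive action of a Polish group on a non-meagre metrizable
space has open point evaluations. Van Mill \cite{vM1} extended this to
separable analytic groups. Ostaszewski \cite{Ost} removed separability for
Baire groups, by way of a shift-compactness theorem. Our purpose is to
simplify the proof of his result.

The plan goes back to Pettis \cite{Pet}: to place $y$ in $A^{-1}Ax$, make
$Ay$ meet $Ax$. For this it is enough to find an open set in which $Ax$ is
co-meagre and $Ay$ is merely non-meagre. The hypothesis of \cite{Ost}, which
we now recall, supplies both facts at once.

All spaces are metrizable, and none is assumed separable. A \emph{normed
group} is a group $G$, with identity $e$, topologized by a right-invariant
metric; it need not be a topological group. A \emph{Baire set} is a set
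differing from an open set by a meagre set. A \emph{Baire space} is a space
whose co-meagre subsets are dense. For an action of $G$ on $X$ we write
$\varphi_x(g)=gx$.

\head{Definitions} (\cite{Ost}). \textbf{1.} An action is \emph{Nikodym} if
$Ux$ contains a non-meagre Baire set whenever $x\in X$ and $U$ is an open
neighbourhood of $e$.

\noindent\textbf{2.} The \emph{quasi-interior} $T^q$ of a set $T$ is the
largest open set in which $T$ is co-meagre.

\bigskip
The remaining terms are explained in \S2. Here are the two main theorems of
\cite{Ost}, with some hypotheses deleted.

\head{Theorem S (Shift-compactness).} \emph{Let a Baire normed group $G$ have
a separately continuous Nikodym action on $X$. Suppose that $x_n\to x$ in
$X$, and that $A\subseteq G$ and $T\subseteq X$ are non-meagre Baire sets
with $A^qx\cap T^q\neq\emptyset$. Then some $\alpha\in A$ satisfies
$\alpha x\in T$ and $\alpha x_n\in T$ for all large $n$.}

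\head{Theorem E (Effros).} \emph{Every separately continuous Nikodym action
of a normed group $G$ on $X$ is micro-transitive: $Ux$ is a neighbourhood of
$x$ for each $x\in X$ and each neighbourhood $U$ of $e$. Moreover, all the
maps $\varphi_x$ are open.}

\bigskip
Each theorem in \cite{Ost} ends with a clause on analytic groups. Both
clauses follow from the next statement.

\head{Proposition A.} \emph{Let an analytic Baire normed group act separately
continuously and transitively on a non-meagre space, with every $\varphi_x$
base-$\sigma$-discrete. Then the action is Nikodym, so that Theorems S and E
apply.}

\bigskip
The deleted hypotheses are transitivity in both theorems, $e\in A^q$ in
Theorem S, and `$G$ is Baire and $X$ is non-meagre' in Theorem E.

In \cite{Ost} the route to E passes through a Separation Lemma, a weak form
of S, then S itself, and finally an argument by contradiction with a
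convergent sequence. It depends on Baire's theorem in $G$. Becker's proof for
Polish groups \cite[Th.~3.1]{Kec1}, like the recent account in
\cite[Th.~1.26]{Mel}, uses the Kuratowski--Ulam Theorem, which is not
available in this generality.

Closest to our proof is that of van Mill \cite{vM1}, especially in Medini's
version \cite[Th.~4.3]{Med}. It is set in separable spaces and has three
steps. First, non-empty relatively open parts of $Ax$ are non-meagre. Second,
$\inte\cl(Ax)$ contains $x$ (weak micro-transitivity). Third, for $y$ in this
interior, $Ax$ and $Ay$ are both co-meagre in a neighbourhood of $y$, and so
meet. We keep the idea of the first step, as (N) in \S2.2. Since we ask only
that $Ay$ be non-meagre where $Ax$ is co-meagre, and let the two sets meet
away from $y$, the second step disappears and the third takes one line.

The proof of S is Ostaszewski's category argument (cf.\
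\cite[Prop.~3.4]{vM2}), carried out in one step and with no auxiliary
translation. Theorems S and E are proved in \S3 and need only \S2.2. The rest
of \S2 serves Proposition A.

\section{Analyticity and actions}

\subsection{Analyticity}

A space is \emph{analytic} if it is obtained by the Souslin operation from
closed subsets of its metric completion. We use one classical fact about this
notion, Nikodym's theorem: in any topological space the Souslin operation
preserves the Baire property \cite[Cor.~29.14]{Kec2}.

It follows that \emph{an analytic Baire space $Z$ is almost complete}, that
is, has a dense completely metrizable subspace. Indeed, $Z$ is a Baire set in
its completion, so there it is the union of a $G_\delta$ set $P$ and a meagre
set. The latter is also meagre in the dense subspace $Z$. As $Z$ is a Baire
space, $P$ is dense in $Z$. Open subspaces clearly inherit almost
completeness.

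A family of sets is \emph{discrete} if each point has a neighbourhood meeting
at most one member, and \emph{$\sigma$-discrete} if it is a countable union
of discrete families. Every metrizable space has a $\sigma$-discrete open
base \cite[\S4.4]{Eng}. A map $f:Z\to X$ is \emph{base-$\sigma$-discrete} if
for each discrete family $\mathcal W$ in $Z$ there is a $\sigma$-discrete
family $\mathcal B$ in $X$ such that each $f(W)$, $W\in\mathcal W$, is a
union of members of $\mathcal B$.

\subsection{Actions}

Let $d_R$ be the right-invariant metric of $G$. Put $\|g\|=d_R(g,e)$ and
$B_\varepsilon=\{g:\|g\|<\varepsilon\}$. Right translations are isometries,
$\|g^{-1}\|=\|g\|$, and $\|gh\|\le\|g\|+\|h\|$. In particular
$B_{\varepsilon/2}^{-1}B_{\varepsilon/2}\subseteq B_\varepsilon$.

An action is \emph{separately continuous} if all the maps $\varphi_x$ and
$x\mapsto gx$ are continuous. Each $g$ then acts as a homeomorphism of $X$.

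If $O\subseteq G$ is open and $g\in O$, then $Og^{-1}$ is an open
neighbourhood of $e$, and
\begin{equation}
Oy=(Og^{-1})(gy). \tag{1}
\end{equation}
So a Nikodym action satisfies
\begin{equation}
Oy\text{ is non-meagre for all non-empty open }O\subseteq G
\text{ and all }y\in X. \tag{N}
\end{equation}

\subsection{Nikodym actions}

Two lemmas on maps give the two halves of the Nikodym property. The first
isolates the covering argument of \cite[Prop.~1]{Ost}.

\head{Lemma 1.} \emph{Let $f:Z\to X$ be base-$\sigma$-discrete, and let
$\mathcal W$ be a family of open subsets of $Z$ with meagre images. Then
$f(\bigcup\mathcal W)$ is meagre.}

\head{Proof.} Since $Z$ has a $\sigma$-discrete base, we may assume that
$\mathcal W$ is discrete. Then $f(\bigcup\mathcal W)$ is the union of a
$\sigma$-discrete family of meagre sets. Such a union is meagre, because a
discrete union of nowhere dense sets is nowhere dense. $\square$

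\bigskip
The second lemma replaces the appeal in \cite{Ost} to Hansell's theorem
\cite{Han}. It is a form of the known preservation of almost completeness by
demi-open maps (see \cite{Mic}). We prove it by the maximal-family argument
familiar from the Banach--Mazur game \cite[Ch.~6]{Oxt}.

\head{Lemma 2.} \emph{Let $Z$ be almost complete, and let $f:Z\to X$ be
continuous and take non-empty open sets to non-meagre sets. Then $f(Z)$ is a
Baire set.}

\head{Proof.} Fix a dense $P\subseteq Z$ and a complete compatible metric on
$P$. For $O$ non-empty and open in $P$ put $O^*=\inte\cl f(O)$. This set is
non-empty, since $O$ is dense in an open subset of $Z$.

Let $\mathcal U_0=\{P\}$. For $n\ge1$, consider the non-empty open sets
$O\subseteq P$ of diameter less than $1/n$ whose closure in $P$ lies in a
member of $\mathcal U_{n-1}$. Let $\mathcal U_n$ be a maximal family of such
sets with the $O^*$ pairwise disjoint, and put
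$D_n=\bigcup\{O^*:O\in\mathcal U_n\}$.

By induction, the open set $D_n$ is dense in $P^*$. For suppose a non-empty
open $V\subseteq P^*$ misses $D_n$. It meets $O^*$, and hence $f(O)$, for
some $O\in\mathcal U_{n-1}$. A small ball $Q$ with closure in
$O\cap f^{-1}(V)$ has $Q^*\subseteq\cl V\subseteq X\setminus D_n$, contrary
to maximality.

Now let $y\in\bigcap_nD_n$, and let $O_n$ be the unique member of
$\mathcal U_n$ with $y\in O_n^*$. Uniqueness forces
$\cl_PO_n\subseteq O_{n-1}$, so the $O_n$ shrink to a point $z\in P$. As
$y\in\cl f(O_n)$ for all $n$, continuity gives $y=f(z)$. Thus
\[
\bigcap\nolimits_nD_n\subseteq f(Z)\subseteq\cl f(P),
\]
and both outer sets differ from $P^*$ by a meagre set. $\square$

\bigskip
A normed group also has a \emph{left topology}, given by the metric
$\|g^{-1}h\|$. The proof of \cite[Prop.~1]{Ost} takes base-$\sigma$-discreteness
in this topology, and we do the same here. For topological groups the two
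topologies coincide. For other normed groups the Appendix shows that
Proposition A holds under the right-hand reading as well.

\head{Proof of Proposition A.} The sets $gB_\varepsilon$, $g\in G$, form a
left-open cover of $G$. If $B_\varepsilon y$ were meagre, so would be every
$gB_\varepsilon y$, and Lemma 1 would make $X=Gy$ meagre. Hence every
$B_\varepsilon y$ is non-meagre, and (1) gives (N). By \S2.1 each open
neighbourhood $U$ of $e$ is almost complete. By Lemma 2, applied to
$\varphi_x|U$, the non-meagre set $Ux$ is a Baire set. $\square$

\section{Proofs}

\subsection{Proof of S}

If $F\subseteq X$ is closed and nowhere dense, then $\varphi_y^{-1}(F)$ is
closed, and has empty interior by (N). So each $\varphi_y$ pulls meagre sets
back to meagre sets. The open set $A^q\cap\varphi_x^{-1}(T^q)$ is non-empty
by hypothesis. As $G$ is Baire, it has a point $\alpha$ outside the meagre
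set
\[
(A^q\setminus A)\ \cup\ \varphi_x^{-1}(T^q\setminus T)\ \cup\
\bigcup\nolimits_n\varphi_{x_n}^{-1}(T^q\setminus T).
\]
Then $\alpha\in A$ and $\alpha x\in T$. Since $\alpha x_n\to\alpha x\in T^q$,
for large $n$ the point $\alpha x_n$ lies in $T^q$, and hence in $T$.
$\square$

\subsection{Proof of E}

Given $x$ and $U$, choose an open ball $A$ about $e$ with
$A^{-1}A\subseteq U$. As $Ax$ contains a non-meagre Baire set, there is an
open set $V$ which meets $Ax$ and has $V\setminus Ax$ meagre. The set
$A^{-1}V=\bigcup_{a\in A}a^{-1}V$ is open and contains $x$. For any $y$ in it,
\[
O=\{a\in A:ay\in V\}
\]
is non-empty and open. By (N), $Oy$ is a non-meagre subset of $V$, so it
meets $Ax$. Thus $ay=bx$ for some $a,b\in A$, and $y=a^{-1}bx\in Ux$. Hence
\[
x\in A^{-1}V\subseteq Ux,
\]
and the action is micro-transitive. By (1), every point evaluation is then
open. $\square$

\section{Complements}

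\noindent\textit{1. Assumptions in Theorem E.} The proof works for any
topological space $X$. Of the topology on $G$ it requires only that right
translations be continuous, and that each neighbourhood of $e$ contain
$A^{-1}A$ for some open $A\ni e$. It therefore covers all topological groups,
metrizable or not. Conversely, a micro-transitive action on a Baire space is
plainly Nikodym. So for separately continuous actions on Baire spaces the two
properties are equivalent.

\bigskip
\noindent\textit{2. Van Mill's theorem.} Let a separable analytic topological
group act continuously and transitively on a non-meagre space, and let $U$ be
an open neighbourhood of $e$. Countably many translates of $Ux$ cover the
space, so $Ux$ is non-meagre. It is also analytic, hence a Baire set. Thus
Theorem E, freed of the assumption that $G$ is Baire, contains the theorem of
\cite{vM1}, including the case of meagre groups.

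\bigskip
\noindent\textit{3. The Open Mapping Theorem.} Let $L:E\to F$ be a continuous
linear surjection of Fr\'echet spaces. As in \cite{Anc,vM1,Ost}, let $E$ act
on $F$ by $(a,b)\mapsto L(a)+b$. For each neighbourhood $U$ of $0$ we have
$F=\bigcup_nnL(U)$, so (N) holds. The action is Nikodym by Lemma 2, and
$L=\varphi_0$ is open by Theorem E.

\section*{Appendix}

This appendix is needed only if $G$ is not a topological group and
base-$\sigma$-discreteness is taken with respect to $d_R$, a reading which
the argument in \cite{Ost} does not treat. The hypothesis entered the proof
of Proposition A only to give the following conclusion.

\head{Lemma.} \emph{Under the hypotheses of Proposition A, with
base-$\sigma$-discreteness taken with respect to $d_R$, every set
$B_\varepsilon y$ is non-meagre.}

\bigskip
We use Mycielski's theorem \cite{Myc,Kur}: if $P$ is a non-empty complete
metric space without isolated points and $R\subseteq P^3$ is meagre, then
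some Cantor set in $P$ has no triple of distinct points in $R$.

\head{Proof.} If $X$ has an isolated point, then it is discrete and the claim
is trivial. So assume that points are meagre. Call $y$ \emph{bad} if some
$B_\varepsilon y$ is meagre. Lemma 1, applied to one $\varphi_x$ and to those
sets $B_\varepsilon g$ which have meagre image, shows that the bad points
form a meagre set. Fix a point $p$ which is not bad.

Now give $G$ its left topology. Inversion is a homeomorphism between the two
topologies, so $G$ is still almost complete and Baire. The maps $\varphi_x$
are still continuous, since $\varphi_x(gh)=g\varphi_x(h)$. Every non-empty
open $O$ contains some $gB_\delta$, so $Op$ is non-meagre. In particular $G$
has no isolated points.

The action is jointly continuous, by the following standard argument. Fix
$x$. For each $m$ the closed sets
\[
C_{m,k}=\{g:d(gz,gx)\le1/m\text{ whenever }d(z,x)<1/k\},\qquad k\ge1,
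\]
cover $G$. By Baire's theorem some $g$ lies in
$\bigcap_m\bigcup_k\inte C_{m,k}$. The action is continuous at $(g,x)$, and
hence, by left translation, at every $(h,x)$. The map $(g,z)\mapsto g^{-1}z$
is continuous too, since $(gh)^{-1}z=h^{-1}(g^{-1}z)$ and $\|h^{-1}\|=\|h\|$.

Suppose that $y=cp$ is bad, say $B_\varepsilon y\subseteq\bigcup_{n\ge1}F_n$
with each $F_n$ closed and nowhere dense. Consider the closed subsets of $G^3$
\[
R_0=\{(u,v,w):u^{-1}wp=v^{-1}wp\},\qquad
R_n=\{(u,v,w):cu^{-1}vp\in F_n\}.
\]
For $n\ge1$ the set $R_n$ has empty interior, since $cu^{-1}Op$ is non-meagre
for non-empty open $O$. So has $R_0$: if it contained a non-empty open box
$uB_\delta\times V\times O$, then $B_\delta$ would fix each point of the
non-meagre set $u^{-1}Op$, and all these points would be bad.

Mycielski's theorem, applied in a dense completely metrizable subspace of
$G$, gives a Cantor set $C$ with no triple of distinct points in
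$\bigcup_{n\ge0}R_n$. Fix $w\in C$, and put $z=wp$ and
$S=\{cu^{-1}:u\in C\setminus\{w\}\}$. For distinct $s=cu^{-1}$ and
$t=cv^{-1}$ in $S$ we have $st^{-1}y=cu^{-1}vp\notin B_\varepsilon y$, so
$d_R(s,t)\ge\varepsilon$. The singletons of $S$ thus form a $d_R$-discrete
family, and the hypothesis on $\varphi_z$ makes $Sz$ a countable union of
discrete subspaces. But $Sz$ is a continuous injective image of
$C\setminus\{w\}$, so it is separable and uncountable. This is a
contradiction. $\square$

\begin{thebibliography}{Kec2}

\bibitem[Anc]{Anc} F. D. Ancel, An alternative proof and applications of a
theorem of E.~G. Effros, \emph{Michigan Math. J.} 34 (1987), 39--55.

\bibitem[Eff]{Eff} E. G. Effros, Transformation groups and $C^*$-algebras,
\emph{Ann. of Math.} 81 (1965), 38--55.

\bibitem[Eng]{Eng} R. Engelking, \emph{General Topology}, Heldermann, 1989.

\bibitem[Han]{Han} R. W. Hansell, On characterizing non-separable analytic
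and extended Borel sets as types of continuous images, \emph{Proc. London
Math. Soc.} (3) 28 (1974), 683--699.

\bibitem[Kec1]{Kec1} A. S. Kechris, Topology and descriptive set theory,
\emph{Topology Appl.} 58 (1994), 195--222.

\bibitem[Kec2]{Kec2} A. S. Kechris, \emph{Classical Descriptive Set Theory},
Springer, 1995.

\bibitem[Kur]{Kur} K. Kuratowski, Applications of the Baire-category method
to the problem of independent sets, \emph{Fund. Math.} 81 (1973), 65--72.

\bibitem[Med]{Med} A. Medini, On the scope of the Effros theorem,
\emph{Fund. Math.} 258 (2022), 211--223; arXiv:2107.11586.

\bibitem[Mel]{Mel} J. Melleray, \emph{Some aspects of topological dynamics of
Polish groups (with an introduction to descriptive set theory)},
arXiv:2602.23799.

\bibitem[Mic]{Mic} E. Michael, Almost complete spaces, hypercomplete spaces
and related mapping theorems, \emph{Topology Appl.} 41 (1991), 113--130.

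\bibitem[vM1]{vM1} J. van Mill, A note on the Effros theorem, \emph{Amer.
Math. Monthly} 111 (2004), 801--806.

\bibitem[vM2]{vM2} J. van Mill, Analytic groups and pushing small sets apart,
\emph{Trans. Amer. Math. Soc.} 361 (2009), 5417--5434.

\bibitem[Myc]{Myc} J. Mycielski, Independent sets in topological algebras,
\emph{Fund. Math.} 55 (1964), 139--147.

\bibitem[Ost]{Ost} A. J. Ostaszewski, Effros, Baire, Steinhaus and
non-separability, \emph{Topology Appl.} 195 (2015), 265--274;
arXiv:1606.04496.

\bibitem[Oxt]{Oxt} J. C. Oxtoby, \emph{Measure and Category}, 2nd ed.,
Springer, 1980.

\bibitem[Pet]{Pet} B. J. Pettis, On continuity and openness of homomorphisms
in topological groups, \emph{Ann. of Math.} 52 (1950), 293--308.

\end{thebibliography}

\end{document}
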